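\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage[colorlinks=true]{hyperref}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newcommand{\BA}{\mathbb{A}}\newcommand{\BF}{\mathbb{F}}\newcommand{\BG}{\mathbb{G}}
\newcommand{\BQ}{\mathbb{Q}}\newcommand{\BZ}{\mathbb{Z}}\newcommand{\BR}{\mathbb{R}}
\newcommand{\CO}{\mathcal{O}}\newcommand{\CL}{\mathcal{L}}
\newcommand{\CE}{\mathcal{E}}\newcommand{\CT}{\mathcal{T}}
\newcommand{\sB}{\mathscr{B}}\newcommand{\sM}{\mathscr{M}}
\newcommand{\fa}{\mathfrak{a}}\newcommand{\fb}{\mathfrak{b}}\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}\newcommand{\fq}{\mathfrak{q}}\newcommand{\fD}{\mathfrak{D}}
\newcommand{\RH}{\mathrm{H}}\newcommand{\Sel}{\mathrm{Sel}}\newcommand{\End}{\mathrm{End}}
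\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\Ker}{\mathrm{Ker}}\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\inv}{\mathrm{inv}}\newcommand{\Br}{\mathrm{Br}}\newcommand{\Pic}{\mathrm{Pic}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Quadratic modules and Selmer groups]{Quadratic modules and Selmer groups over orders:\\ higher levels and the obstructions at $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety over a global field $F$ with multiplication by an order $\CO$. For $\CO$ in a number field, and under extra hypotheses above $2$, J. Shu made $\RH^1(\BA_F,A[\fp])$ into a quadratic space over $\CO/\fp$ in which the Kummer image and the global image are maximal isotropic. We determine exactly when this can be done over $\CO/\fp^n$, for every $n$ and every maximal order, commutative or not. There are two obstructions, both at $2$. One is local. The other is a Cassels--Tate pairing; it can intervene only when $n$ lies strictly between $1$ and the ramification index of $\fp$, and it does intervene throughout that range. For arbitrary orders and isogenies of arbitrary degree, we obtain the quadratic structure unconditionally after dividing by a bounded submodule of the Selmer group.
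\end{abstract}

\subjclass[2020]{Primary 11G10; Secondary 11E39, 14K15}
\maketitle

\section{Introduction}
B. Poonen and E. Rains \cite{PR12} showed that the $p$-Selmer group of an elliptic curve over a global field is the intersection of two maximal isotropic subspaces of an ad\'elic quadratic space. This fact underlies their conjecture on the distribution of Selmer ranks. Among the works that build on it, the following are the nearest to ours.
\begin{itemize}
\item Bhargava, Kane, Lenstra, Poonen and Rains \cite{BKLPR} treated $p^n$-Selmer groups of elliptic curves by quadratic $\BZ/p^n\BZ$-modules. Their conjecture on direct summands was proved in \cite{GGGR}.
\item A. Morgan and A. Smith \cite{MS} constructed theta groups for Galois modules. They used them to generalize the theorem of Poonen and Stoll \cite{PS} on the failure of the Cassels--Tate pairing to be alternating.
\item J. Shu \cite{Shu} brought the endomorphism ring into the quadratic structure, and found orthogonal, symplectic and unitary spaces. A. Bartel and A. Morgan \cite{BM} applied this in determining the distribution of $2$-Selmer groups in certain twist families with extra endomorphisms.
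\end{itemize}

We recall Shu's result. Let $F$ be a global field of characteristic $\ell$, let $A/F$ be an abelian variety, and let $\lambda:A\to A^\vee$ be a symmetric isogeny with Rosati involution $\dag$. Let $K\subset\End_F(A)\otimes\BQ$ be a number field such that $\CO=K\cap\End_F(A)$ is $\dag$-stable. Let $\fp=\fp^\dag$ be a prime of $\CO$ above $p\nmid[\CO_K:\CO]\deg\lambda$. One speaks of the case $(\mathrm{Ort})$ if $\dag$ is trivial on $K$. Otherwise one is in the case $(\mathrm{Sym})$ or $(\mathrm{Uni})$, according as $\fp$ is ramified or inert over the fixed field.

\begin{thm}[{Shu \cite[Theorem 1.3]{Shu}}]\label{shu}
If $p=2$, assume in the case $(\mathrm{Ort})$ that $2$ is unramified in $\CO$ and that $\lambda$ comes from a rational symmetric line bundle, and in the case $(\mathrm{Sym})$ that all local Tate pairings are alternating. Then $\RH^1(\BA_F,A[\fp])$ is an orthogonal, symplectic or unitary space over $\CO/\fp$, according to the case. The Kummer image and the global image are maximal isotropic, and their intersection is $\Sel_\fp(A)/\Sha^1(F,A[\fp])$.
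\end{thm}

One would like this statement for all powers of $\fp$, for noncommutative rings, and with nothing assumed at $2$. In that form it is false. We find the exact obstructions.

\subsection{Quadratic modules}\label{setup}
From now on $K\subset\End_F(A)\otimes\BQ$ is \emph{any} $\BQ$-subalgebra such that $\CO=K\cap\End_F(A)$ is $\dag$-stable, and $p$ is any prime. Put $\CO_{(p)}=\CO\otimes\BZ_{(p)}$. A superscript $+$ denotes the elements fixed by $\dag$.

\begin{defn}
A \emph{level} is a $\dag$-stable two-sided ideal $\fa\subset\CO$ of $p$-power index such that $\fa\CO_{(p)}=\alpha\CO_{(p)}=\CO_{(p)}\alpha$ for some $\alpha\in\fa$.
\end{defn}

The ideals $p^n\CO$ are always levels. If $\CO$ is maximal at $p$, so is every $\dag$-stable two-sided ideal of $p$-power index \cite[\S18]{Rei}. Let $M$ be the $p$-primary part of $\Ker(\lambda\alpha)$ and $\fb$ its annihilator in $\CO$. Put
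\[R=\CO/\fb,\qquad P=\fa/\fa\fb,\qquad H=\RH^1(\BA_F,M).\]
If $p\nmid\deg\lambda$, then $M=A[\fa]$, $R=\CO/\fa$ and $P=\fa/\fa^2$. Here $H$ is the restricted product of the groups $\RH^1(F_v,M)$ with respect to the Kummer images $\CL_v=\Ker(\RH^1(F_v,M)\to\RH^1(F_v,A))$. Let $\CL=\prod_v\CL_v$. Let $W$ and $\Sha^1(F,M)$ be the image and kernel of $\RH^1(F,M)\to H$. The Selmer group $\Sel(M)\subset\RH^1(F,M)$ is the inverse image of $\CL$, so
\[\Sel(M)/\Sha^1(F,M)\cong\CL\cap W.\]

The involution acts on $P$, and every $a\in P$ gives a Weil pairing $e_a:M\times M\to\BG_m$ (Lemma \ref{weil}). Its cup products sum to a pairing $h_a:H\times H\to\BQ/\BZ$. The $h_a$ are the coordinates of one hermitian form $h$ with values in the dualizing module $D=\Hom(P,\BQ/\BZ)$. Let $N\subset P$ be the image of $\fa^+$. Its annihilator $\Lambda\subset D$ is a form parameter in the sense of Bak \cite{Bak}.

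\begin{defn}\label{defq}
A \emph{quadratic map} is a continuous map $q:H\to D/\Lambda=\Hom(N,\BQ/\BZ)$ whose coordinates $q_a$ satisfy, for $a\in N$, $b\in\CO$ and $c\in P$,
\begin{align}
q_a(x+y)-q_a(x)-q_a(y)&=h_a(x,y),\tag{Q1}\\
q_a(bx)&=q_{b^\dag ab}(x),\tag{Q2}\\
q_{c+c^\dag}(x)&=h_c(x,x).\tag{Q3}
\end{align}
A submodule $X$ of the \emph{quadratic module} $(H,h,q)$ is \emph{maximal isotropic} if $X=X^\perp$ and $q(X)=0$. We call $q$ \emph{admissible} if both $\CL$ and $W$ are maximal isotropic.
\end{defn}

In Shu's setting, with $\fa=\fp^n$, one has $D\cong\CO/\fp^n$. In the case $(\mathrm{Ort})$, $q$ is then an ordinary quadratic form over $\CO/\fp^n$ with bilinear form $h$. For $n=1$ the form $h$ is that of \cite{Shu} up to a constant. In the three cases $\Lambda$ is $0$, $D$, and a line over the fixed subfield, which gives the three types of Theorem \ref{shu}.

\subsection{Quadratic structures on cohomologies and Selmer groups}\label{results}
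If $c\in P$ satisfies $c+c^\dag=0$, the pairing $e_c$ is symmetric. A \emph{refinement} of it is a morphism $\rho:M\to\BG_m$ with $\rho(u+u')=\rho(u)\rho(u')e_c(u,u')$. Our first condition is local.
\begin{itemize}
\item[$(\mathbf E)$] For every such $c$ and every place $v$, the pairing $e_c$ has a refinement over $F_v$.
\end{itemize}

The second condition concerns the \emph{maximal case}, by which we mean the following situation. The algebra $K$ is semisimple, $\CO$ is maximal at $p$, $p\nmid\deg\lambda$, and $\fa=\fp^n$ with $n\ge1$. Here $\fp$ is either a $\dag$-stable prime ideal above $p$, or a product $\fq\fq^\dag$ of two distinct primes above $p$. Let $e$ be the exponent of $\fp$ in $p\CO$. Write $\langle y,y'\rangle$ for the Cassels--Tate pairing of $y\in\Sha(A)$ with $\lambda y'\in\Sha(A^\vee)$. For $0\le i\le n$, let $Z_i\subset\Sha(A)$ be the image of $\Ker(\RH^1(F,A[\fp^i])\to H)$.
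\begin{itemize}
\item[$(\mathbf{CT})$] Let $j\in\{\lfloor n/2\rfloor,\lceil n/2\rceil\}$ and $i=n-j$. Let $\mu\in\CO^+$, with $\mu\in\fp$ if $j>i$. Then $\langle\mu y,y\rangle=0$ for every $y\in\Sha(A)[\fp^j]$ orthogonal to $Z_i$.
\end{itemize}
If $\Sha^1(F,A[\fp^n])=0$, all $Z_i$ vanish. If in addition $n$ is even, $(\mathbf{CT})$ says that the Cassels--Tate pairing of each symmetric homomorphism $\lambda\mu$ is alternating on $\Sha(A)[\fp^{n/2}]$.

\begin{thm}\label{main}
In the maximal case, $h$ is nondegenerate, $\CL=\CL^\perp$, $W=W^\perp$, and $\CL$ is a direct summand of $H=\RH^1(\BA_F,A[\fp^n])$.
\begin{itemize}
\item[(1)] If $p\ne2$, there is a unique admissible quadratic map.
\item[(2)] If $p=2$ and $\ell\neq2$, an admissible quadratic map exists if and only if $(\mathbf E)$ and $(\mathbf{CT})$ hold.
\item[(3)] If $p=2$ and either $n=1$ or $n\ge e$, it exists if and only if $(\mathbf E)$ holds.
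\end{itemize}
\end{thm}

Part (2) remains true for $\ell=2$ once $(\mathbf{CT})$ is replaced by its expression in local Tate pairings (Proposition \ref{explicit}). The range in (3) cannot be enlarged.

\begin{thm}\label{sharp}
Let $K$ be any number field and $\fp\mid2$ a prime of ramification index $e\geq3$. There is an abelian variety $A/\BQ$ with multiplication by $\CO_K$ and an $\CO_K$-linear symmetric isogeny $\lambda$ of odd degree such that, for every $n$ with $1<n<e$, condition $(\mathbf E)$ holds and $(\mathbf{CT})$ fails. If $K$ is totally real, $\lambda$ can be taken to be a polarization.
\end{thm}

The next theorem assumes nothing about $\CO$, $\deg\lambda$ or $\ell$. It also shows that the obstructions cost only a bounded part of the Selmer group. Say that a submodule $C'\subset\CL\cap W$ is a \emph{correction} if $C'^\perp/C'$ carries a quadratic map for which $\CL/C'$ and $W/C'$ are maximal isotropic. These two submodules meet in $(\CL\cap W)/C'$.

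\begin{thm}\label{general}
Let $\fa$ be any level. Then $h$ is nondegenerate, $\CL=\CL^\perp$ and $W=W^\perp$.
\begin{itemize}
\item[(1)] There is a canonical submodule $C\subset\CL\cap W$ which is contained in every correction. It is killed by $2$, has order at most $2^{\dim_\BQ K}$, and vanishes if and only if $(\mathbf E)$ holds.
\item[(2)] There is a correction whose order is bounded in terms of $|R|$ alone.
\item[(3)] The module $C$ is itself a correction if $R$ is semisimple. It is also one if the centre of $K\otimes\BQ_p$ contains an element $t$ with
\begin{equation}\label{deep}
t\fa\subset\CO\otimes\BZ_p,\qquad t+t^\dag\in1+\fb\otimes\BZ_p.
\end{equation}
In these cases $H$ has an admissible quadratic map if and only if $(\mathbf E)$ holds.
\end{itemize}
\end{thm}

With $t=1/2$, part (3) covers every level for odd $p$, and every level contained in $2\CO$ for $p=2$. In particular it covers $p^n\CO$ for all $p$ and $n\ge1$. For $p=2$ and the remaining levels outside the maximal case, the exact obstruction is the extension class of Proposition \ref{obstruction}; we do not express it through the Cassels--Tate pairing.

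\subsection{Abelian varieties with RM or CM}
\begin{coro}\label{RMCM}
Let $K$ be a number field and $\fp=\fp^\dag$ a prime above $2$, with $2\nmid[\CO_K:\CO]\deg\lambda$ and $\ell\ne2$.
\begin{itemize}
\item[(1)] In the case $(\mathrm{Ort})$ with $[K:\BQ]=\dim A$, the conclusion of Theorem \ref{shu} holds if and only if $4\nmid[F_v(A[\fp]):F_v]$ for all $v$. This is automatic when $\CO/\fp=\BF_2$.
\item[(2)] In the case $(\mathrm{Sym})$ with $[K:\BQ]=2\dim A$, it holds if and only if $\sqrt{-1}\in F$.
\end{itemize}
\end{coro}

Both conditions can fail, the first already for $K=\BQ(\sqrt5)$. The examples in \S\ref{exRM} show that \cite[Corollary 1.4 and Theorem 1.7(2)]{Shu} need to be amended. Theorem \ref{shu} is not affected.

\subsection{Organization and conventions}
Section \ref{QM} reduces the existence of a quadratic map to the splitting of an extension of finite $R$-modules. Section \ref{WP} constructs the pairings, together with quadratic functions coming from the Poincar\'e bundle. Section \ref{QS} proves Theorem \ref{general} and parts (1) and (3) of Theorem \ref{main}. Section \ref{ST} computes the extension in the maximal case and gives the examples.

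The passage from theta groups to quadratic functions is due to Zarhin \cite{Zar} and to Poonen and Rains \cite{PR11,PR12}. Over $\BF_2$, the latter also use the characteristic class and the reduction that underlie our $C$. Families of line bundles compatible with a ring of endomorphisms go back to Polishchuk \cite{Pol} and are used in \cite{Shu}.

All cohomology is fppf cohomology. For a finite group $X$ we write $X^*=\Hom(X,\BQ/\BZ)$.

\section{Quadratic modules and maximal isotropic submodules}\label{QM}
We keep $R$, $P$ and $N$ as in \S\ref{setup}. In this section $H$ is any locally compact $R$-module with continuous biadditive pairings $h_a$, additive in $a\in P$, such that
\begin{equation}\label{herm}
h_a(bx,b'y)=h_{b'^\dag ab}(x,y),\qquad h_a(y,x)=h_{a^\dag}(x,y).
\end{equation}
We assume that $h$ is nondegenerate, in the sense that $h_\alpha$ identifies $H$ with its Pontryagin dual. Since $\alpha$ generates $P$ on either side, the complement $X^\perp$ of a closed submodule $X$ is both its left and its right annihilator under $h_\alpha$. Hence $X^{\perp\perp}=X$, and $X^\perp$ is dual to $H/X$.

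Let $\CL=\CL^\perp$ be a compact open submodule and $W=W^\perp$ a discrete one. Then $\CL\cap W$ is finite, and
\[U:=\CL+W=(\CL\cap W)^\perp\]
is open of finite index.

Let $V\supset U$ be a submodule. Call a map $q:V\to\Hom(N,\BQ/\BZ)$ \emph{admissible on $V$} if it satisfies (Q1)--(Q3) and vanishes on $\CL$ and $W$. Such a map is continuous, because $q_a(x+l)=q_a(x)+h_a(x,l)$ for $l\in\CL$. The same formula shows that it factors through $V/V^\perp$. So $V^\perp$ is a correction if and only if there is an admissible map on $V$.

\subsection{The even part}
Put $P^-=\{c\in P:c+c^\dag=0\}$ and
\[H^{\mathrm{ev}}=\{x\in H:\ h_c(x,x)=0\text{ for all }c\in P^-\},\qquad C=(H^{\mathrm{ev}})^\perp.\]

\begin{lem}\label{even}
The set $H^{\mathrm{ev}}$ is a submodule containing $U$. The module $C\subset\CL\cap W$ is killed by $2$, has order at most $\min(|R|,2^{\dim K})$, and lies in every correction.
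\end{lem}
\begin{proof}
For $c\in P^-$, the function $x\mapsto h_c(x,x)$ is additive by \eqref{herm}, and it vanishes on $\CL$ and $W$. Also $b^\dag P^-b\subset P^-$ for $b\in\CO$. This gives the first assertion.

The function is zero if $c=c'-c'^\dag$. So $H/H^{\mathrm{ev}}$ embeds in the dual of $P^-/(1-\dag)P$. That group is killed by $2$, has order at most $|P|=|R|$, and is a subquotient of $\fa\cong\BZ^{\dim K}$. Finally, if $V$ carries an admissible map, then $V\subset H^{\mathrm{ev}}$ by (Q3).
\end{proof}

\subsection{The obstruction}
Let $V$ be a submodule with $U\subset V\subset H^{\mathrm{ev}}$. Let $\CE(V)$ be the group of pairs $(a,\phi)$, where $a\in N$ and $\phi:V\to\BQ/\BZ$ satisfies
\[\phi(x+y)-\phi(x)-\phi(y)=h_a(x,y),\qquad\phi(\CL)=\phi(W)=0.\]
For $b\in\CO$ put $(a,\phi)\cdot b=(b^\dag ab,\phi\circ b)$. This operation is multiplicative in $b$, but need not be additive. The pairs
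\[\tau(c)=\big(c+c^\dag,\ x\mapsto h_c(x,x)\big),\qquad c\in P,\]
form a stable subgroup $\CT$. Put
\[\overline\CE(V)=\CE(V)/\CT,\qquad J=N/(1+\dag)P.\]
The group $J$ is killed by $2$.

\begin{prop}\label{obstruction}
The operation above makes $\overline\CE(V)$ and $J$ into right $R$-modules, and there is an exact sequence
\begin{equation}\label{ext}
0\to(V/U)^*\to\overline\CE(V)\to J\to0.
\end{equation}
Admissible maps on $V$ correspond bijectively to $R$-linear splittings of \eqref{ext}.
\end{prop}
\begin{proof}
For $(a,\phi)\in\CE(V)$ we have
\[(a,\phi)\cdot(b+b')-(a,\phi)\cdot b-(a,\phi)\cdot b'=\tau(b'^\dag ab).\]
So the operation is additive modulo $\CT$. The ideal $\fb$ acts as zero.

The kernel of $\CE(V)\to N$ is $(V/U)^*$. To see that this map is onto, let $a\in N$. As $h_a$ is symmetric, the rule
\[(r,x)+(r',y)=(r+r'+h_a(x,y),\,x+y)\]
makes $\BQ/\BZ\times V$ an abelian group. The subsets $0\times\CL$ and $0\times W$ are subgroups. Their sum meets $\BQ/\BZ\times0$ trivially, since $l+w=0$ implies $h_a(l,w)=0$. As $\BQ/\BZ$ is injective, there is a retraction $\rho$ onto $\BQ/\BZ$ that kills both subgroups. Then $\phi(x)=-\rho(0,x)$ gives $(a,\phi)\in\CE(V)$.

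Because $V\subset H^{\mathrm{ev}}$, the projection $\CT\to(1+\dag)P$ is bijective. The exactness of \eqref{ext} follows.

An admissible map gives a section $a\mapsto(a,q_a)$ of $\CE(V)\to N$. By (Q2) and (Q3), it induces an $R$-linear splitting of \eqref{ext}. Conversely, let $s$ be a splitting. For $a\in N$, the class $s(a)$ contains exactly one pair with first entry $a$; call it $(a,q_a)$. By this uniqueness, $q_a$ is additive in $a$ and satisfies (Q2) and (Q3).
\end{proof}

\begin{coro}\label{bounded}
If $R$ is semisimple, then $C$ is a correction. In general there is a correction of order at most $|R|^{1+\log_2|R|}$.
\end{coro}
\begin{proof}
The first assertion is clear. For the second, choose a surjection $R^g\to J$ with $g\le\log_2|R|$ and lift it to $\overline\CE(H^{\mathrm{ev}})$. The lift maps $\Ker(R^g\to J)$ onto a submodule $Y\subset(H^{\mathrm{ev}}/U)^*$ with $|Y|\le|R|^g$. Let $V\subset H^{\mathrm{ev}}$ be the common kernel of the characters in $Y$. The composite $R^g\to\overline\CE(H^{\mathrm{ev}})\to\overline\CE(V)$ factors through $J$ and splits \eqref{ext}. So $V^\perp$ is a correction, of order $|C|\,|Y|$.
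\end{proof}

\begin{lem}\label{split}
In the maximal case, a surjection $X\to Y$ of $R$-modules splits if $X[\fp^j]\to Y[\fp^j]$ is surjective for every $j$.
\end{lem}
\begin{proof}
The ring $R$ is a product of matrix rings over quotients of maximal orders in local division algebras \cite[\S17]{Rei}. So it is an artinian serial ring. By \cite[Theorem 32.3]{AF}, $Y$ is a direct sum of modules each of which is projective over some $\CO/\fp^j$. Each such summand lifts to $X[\fp^j]$.
\end{proof}

\section{Weil pairings and theta groups}\label{WP}
\subsection{Theta groups}
Let $X$ be an abelian variety over a field $E$ and $\sM$ a line bundle on $X$. Let $G$ be a finite subgroup scheme of the kernel of $\varphi_\sM:X\to X^\vee$. Mumford's theta group \cite[\S23]{Mum} restricts to a central extension of $G$ by $\BG_m$. Let $\partial_\sM:\RH^1(E,G)\to\Br(E)$ be its connecting map, which commutes with extension of $E$. We use the following known properties (cf. \cite[\S4]{PR12}).

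\begin{lem}\label{theta}
\begin{itemize}
\item[(1)] $\partial_{\sM\otimes\sM'}=\partial_\sM+\partial_{\sM'}$ whenever both terms on the right are defined.
\item[(2)] If a homomorphism $f:X'\to X$ maps $G'$ into $G$, then $\partial_{f^*\sM}=\partial_\sM\circ f$ on $\RH^1(E,G')$.
\item[(3)] Up to a universal sign, $\partial_\sM(x+y)-\partial_\sM(x)-\partial_\sM(y)$ is the cup product of $x$ and $y$ for the commutator pairing.
\item[(4)] $\partial_\sM$ vanishes on $\Ker(\RH^1(E,G)\to\RH^1(E,X))$.
\end{itemize}
\end{lem}
\begin{proof}
The theta group of a tensor product is the Baer sum, and that of a pull-back is the pull-back. This gives (1) and (2). Part (3) is Zarhin's formula; see \cite[Proposition 2.17]{PR11} for sheaves. A class as in (4) is represented by the fibre $Y$ of $X\to X/G$ over a rational point. The complement of the zero section in $\sM|_Y$ is a torsor under the theta group which lifts $Y$.
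\end{proof}

\subsection{Weil pairings on $M$}
For $b\in\CO$ we have $\lambda b=(b^\dag)^\vee\lambda$. Hence $\lambda a$ kills $M$ for every $a\in\fa$. It follows that $M$ is independent of $\alpha$ and stable under $\CO$. As $\alpha^\dag$ is another generator, $M$ is also the $p$-primary kernel of $(\lambda\alpha)^\vee=\lambda\alpha^\dag$. Moreover
\begin{equation}\label{bina}
\fb\subset\fa.
\end{equation}
Indeed, an element $b\in\fb$ kills the $p$-primary part of $\Ker(\alpha)$. So $mb\alpha^{-1}\in K\cap\End_F(A)=\CO$ for some $m$ prime to $p$.

For $a\in\CO$, let $\sB_a$ be the line bundle on $A\times A$ obtained by pulling back the Poincar\'e bundle along $(u,u')\mapsto(u',\lambda au)$. With $\mathrm{sw}$ the exchange of the two factors, we have
\begin{equation}\label{bundles}
\sB_{a+a'}\cong\sB_a\otimes\sB_{a'},\qquad(b\times b')^*\sB_a\cong\sB_{b'^\dag ab},\qquad\mathrm{sw}^*\sB_a\cong\sB_{a^\dag},
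\end{equation}
and $\varphi_{\sB_a}(u,u')=(\lambda a^\dag u',\lambda au)$. For $a\in\fa$ this homomorphism kills $M\times M$. Let $e_a(u,u')$ be the commutator of $(u,0)$ and $(0,u')$ in the theta group. The bundle $\sB_a$ is trivial on both axes. So Lemma \ref{theta} gives, for the appropriate sign convention on commutators,
\begin{equation}\label{cup}
\partial_{\sB_a}(x,y)=x\cup_{e_a}y,\qquad x,y\in\RH^1(E,M),
\end{equation}
over every field $E\supset F$.

Up to inversion, $e_\alpha$ is the Weil pairing of the isogeny $\lambda\alpha$, since both compare the descent of $\sB_\alpha$ along $\lambda\alpha$ in the first factor with its descent along $(\lambda\alpha)^\vee$ in the second. In particular $e_\alpha$ is perfect. If $a\in\fa^+$, then $\lambda a=\varphi_\sM$ for a line bundle $\sM$ over $\overline F$, and $e_a$ is the commutator pairing of $\sM$. So $e_a$ is alternating.

\begin{lem}\label{weil}
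The ideal $\fa\fb$ is $\dag$-stable, and $e_a$ depends only on the class of $a$ in $P$. We have
\[e_{a+a'}=e_ae_{a'},\qquad e_a(bu,b'u')=e_{b'^\dag ab}(u,u'),\qquad e_{a^\dag}(u,u')=e_a(u',u)^{-1}.\]
\end{lem}
\begin{proof}
The identities follow from \eqref{bundles}. Since $e_\alpha$ is perfect, the pairing $e_{\alpha b}(u,u')=e_\alpha(bu,u')$ is trivial exactly when $b\in\fb$. Thus $\fa\fb=\{a\in\fa:e_a=1\}$, and this set is $\dag$-stable.
\end{proof}

\subsection{Duality and refinements}
For $x,y\in H$ put
\[h_a(x,y)=\sum_v\inv_v(x_v\cup_{e_a}y_v)=\sum_v\inv_v\partial_{\sB_a}(x_v,y_v).\]
The sum is finite by Lemma \ref{theta}(4), and \eqref{herm} follows from \eqref{bundles}.

We use arithmetic duality in the following form. Let $f$ be an isogeny of abelian varieties over $F$. The Weil pairing puts $\RH^1(F_v,\Ker f)$ and $\RH^1(F_v,\Ker f^\vee)$ in Pontryagin duality, and likewise the two ad\'elic groups. The Kummer images are compact open and are exact annihilators of each other. The global images are discrete and are exact annihilators of each other. See \cite[I.2.3, I.3.4, I.3.7, I.4.10, III.6.10, III.7.8]{Mil} and \cite{Ces}, and also \cite[\S\S3--4]{PR12}. Taking $f=\lambda\alpha$ and $p$-primary parts, we obtain:

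\begin{prop}\label{duality}
The data $(H,h,\CL,W)$ satisfy the assumptions of Section \ref{QM}.
\end{prop}

\begin{prop}\label{CE}
We have $C=0$ if and only if $(\mathbf E)$ holds.
\end{prop}
\begin{proof}
For $c\in P^-$, the pairing $e_c$ is symmetric by Lemma \ref{weil}. Its refinements form a torsor under the Cartier dual $M^D$; let $\gamma_c\in\RH^1(F,M^D)$ be its class. The self cup product formula \cite[Corollary 2.16]{PR11} states that $x\cup_{e_c}x=x\cup\gamma_c$ for all $x\in\RH^1(F_v,M)$. By local duality, $h_c(x,x)$ therefore vanishes on $H$ if and only if $\gamma_c$ is trivial at every place.
\end{proof}

\subsection{Quadratic functions from the Poincar\'e bundle}
Let $\Phi=\{b\in\CO:b+b^\dag\in\fa\}$. For $b\in\Phi$, let $\sM_b$ be the restriction of $\sB_b$ to the diagonal. It is defined over $F$, and $\varphi_{\sM_b}=\lambda(b+b^\dag)$ kills $M$. Put
\[\theta_b(x)=\sum_v\inv_v\partial_{\sM_b}(x_v),\qquad x\in H.\]

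\begin{prop}\label{thetab}
The function $\theta_b$ is additive in $b\in\Phi$ and vanishes on $\CL$ and $W$. For $b'\in\CO$ and $c\in\fa$ we have:
\begin{itemize}
\item[(1)] $\theta_b(x+y)-\theta_b(x)-\theta_b(y)=h_{b+b^\dag}(x,y)$;
\item[(2)] $\theta_b(b'x)=\theta_{b'^\dag bb'}(x)$;
\item[(3)] $\theta_c(x)=h_c(x,x)$ and $\theta_{b'-b'^\dag}=0$.
\end{itemize}
\end{prop}
\begin{proof}
Additivity and vanishing on $\CL$ follow from Lemma \ref{theta}(1) and (4). Vanishing on $W$ is the reciprocity law for $\Br(F)$. By \eqref{bundles}, the pull-back of $\sM_b$ under the addition map of $A$ is $\mathrm{pr}_1^*\sM_b\otimes\mathrm{pr}_2^*\sM_b\otimes\sB_{b+b^\dag}$. Also $b'^*\sM_b\cong\sM_{b'^\dag bb'}$, and $\sM_{b'-b'^\dag}$ is trivial. Apply Lemma \ref{theta}(1) and (2) to these isomorphisms and to the diagonal embedding.
\end{proof}

\section{Quadratic structures on cohomologies and Selmer groups}\label{QS}
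\begin{proof}[Proof of Theorem \ref{general}]
By Propositions \ref{duality} and \ref{CE}, Lemma \ref{even} and Corollary \ref{bounded}, it remains to construct an admissible map on $H^{\mathrm{ev}}$ from an element $t$ as in \eqref{deep}. These conditions on $t$ are open. So we may take $t$ in the centre of $\CO[1/p]$, and then $t\fa\subset\CO$ and $s:=t+t^\dag\in1+\fb$.

For $a\in\fa^+$ we have $ta+(ta)^\dag=as\in\fa$. Define
\[q_a=\theta_{ta}.\]
This is additive in $a$ and vanishes on $\CL$ and $W$. It satisfies (Q1) because $as\equiv a\bmod\fa\fb$, and (Q2) because $t$ is central. For $c\in\fa$ we have
\[t(c+c^\dag)=cs+\big(tc^\dag-(tc^\dag)^\dag\big),\qquad tc^\dag\in\CO.\]
So Proposition \ref{thetab}(3) gives $q_{c+c^\dag}(x)=h_{cs}(x,x)=h_c(x,x)$, which is (Q3).

We must still check that $q_a$ depends only on the class of $a$ in $N$. Let $a\in\fa^+\cap\fa\fb$. By \eqref{bina}, $c=ta$ lies in $\fa$, and $c+c^\dag=as\in\fa\fb$. Thus the class of $c$ lies in $P^-$, and $q_a(x)=h_c(x,x)=0$ for $x\in H^{\mathrm{ev}}$.
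\end{proof}

For $\fa\subset2\CO$ the map $q_a=\theta_{a/2}$ involves no choice at all.

\begin{proof}[Proof of Theorem \ref{main}, apart from $(2)$]
The quotient $H/\CL=\bigoplus_v\RH^1(F_v,A)[\fp^n]$ is discrete. An element of it killed by $\fp^j$ comes from $\RH^1(\BA_F,A[\fp^j])$, hence from $H[\fp^j]$. So $\CL$ is a direct summand by Lemma \ref{split}.

If $p$ is odd, the $p$-groups $C$ and $J$ are killed by $2$ and so vanish. Part (1) then follows from Proposition \ref{obstruction}.

Let $p=2$. If $n=1$, then $R$ is semisimple. If $n\ge e$, write $\CO\otimes\BZ_2=\CO_\fp\times\CO'$, where $\CO_\fp$ is the $\fp$-adic completion. Then $t=(1/2,0)$ satisfies \eqref{deep}. In both cases Theorem \ref{general}(3) gives (3).
\end{proof}

\begin{remark}
Let $K$ be a number field, in the maximal case. In the case $(\mathrm{Sym})$, let $d$ be the exponent of $\fp$ in the relative different. Then $\fp^{1-d}\CO_\fp$ contains an element of trace $1$. So $(\mathbf E)$ suffices as soon as $n\ge d-1$.

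In the case $(\mathrm{Uni})$, and when $\fp=\fq\fq^\dag$, one can take $t$ integral. Every $c\in P^-$ then equals $tc-(tc)^\dag$, so $C=0$. An admissible quadratic map therefore exists for all $n$.
\end{remark}

\begin{remark}
Let $\CO$ be a maximal order in a quaternion algebra over $\BQ$ of discriminant $\Delta$. Suppose $b^\dag=\eta^{-1}\overline b\eta$ with $\eta\in\CO$ and $\eta^2=-\Delta$, as for a principally polarized abelian surface with quaternionic multiplication. Let $p\mid\Delta$, $p\nmid\deg\lambda$, and $\fa=\fp$. Then $R=\BF_{p^2}$, $P=\eta R$, and
\[(\eta c)^\dag=-\eta\overline c,\qquad b'^\dag(\eta c)b=\eta\,\overline{b'}cb.\]
Hence $P^-=(1-\dag)P$ and $C=0$. So $H$ is a unitary space over $\BF_{p^2}$ with $\CL$ and $W$ maximal isotropic, also for $p=2$, although $\dag$ is trivial on the centre.
\end{remark}

\section{Shafarevich--Tate groups}\label{ST}
In \S\S\ref{comp}--\ref{CTP} we are in the maximal case with $p=2$. Choose $\varpi\in\fp$ generating $\fp\CO_{(2)}$ on either side, and take $\alpha=\varpi^n$. We write $\varpi^{\dag i}$ for $(\varpi^\dag)^i$.

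\subsection{Computation of the obstruction}\label{comp}
For $0\le j\le n$ put $i=n-j$. Let $S_j=\CO^+$ if $j\le i$, and $S_j=(\fp^{j-i})^+$ if $j>i$. For $\mu\in S_j$ put
\[a(\mu)=\varpi^{\dag i}\mu\varpi^i\in\fa^+.\]
Consider the following condition.
\begin{itemize}
\item[$(*_j)$] If $\varpi^jx=l+w$ with $x\in H$, $l\in\CL$ and $w\in W$, then $h_{a(\mu)}(l,w)=0$ for all $\mu\in S_j$.
\end{itemize}

\begin{prop}\label{explicit}
In any characteristic, $H$ has an admissible quadratic map if and only if $(\mathbf E)$ holds and $(*_j)$ holds for $0\le j\le\lceil n/2\rceil$.
\end{prop}
\begin{proof}
Let $q$ be admissible. Then $(\mathbf E)$ holds by Theorem \ref{general}(1). Since $\varpi^{\dag n}\mu\varpi^n\in\fa^2$, we also have
\[h_{a(\mu)}(l,w)=q_{a(\mu)}(\varpi^jx)=q_{\varpi^{\dag n}\mu\varpi^n}(x)=0.\]

Conversely, assume the conditions, so that $H^{\mathrm{ev}}=H$. By Proposition \ref{obstruction} and Lemma \ref{split}, it is enough to lift each element of $J$ killed by $\varpi^j$ to an element of $\overline\CE(H)$ killed by $\varpi^j$. As $\varpi^{\lceil n/2\rceil}$ kills $J$, we may assume $j\le\lceil n/2\rceil$. We first lift two kinds of elements.

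\emph{First kind: $a=a(\mu)$ with $\mu\in S_j$.} Choose any $(a,\phi)\in\CE(H)$. Then $(a,\phi)\cdot\varpi^j=(0,\phi\circ\varpi^j)$, so $\phi\circ\varpi^j$ is a character of $H/U$. If $\varpi^jx=l+w\in U$, its value at $x$ is $\phi(l+w)=h_a(l,w)=0$. Therefore $\phi\circ\varpi^j=\chi\circ\varpi^j$ for some $\chi\in(H/U)^*$. The pair $(a,\phi-\chi)$ is killed by $\varpi^j$.

\emph{Second kind: $2j\le n$, and $a=b+b^\dag\in\fa$ with $b\in\fp^{n-2j}$.} Then $b\in\Phi$, and $(a,\theta_b)\in\CE(H)$. The element $c=\varpi^{\dag j}b\varpi^j$ lies in $\fa$. By Proposition \ref{thetab}, $(a,\theta_b)\cdot\varpi^j=\tau(c)$, which is zero in $\overline\CE(H)$.

Now let $a\in\fa^+$ be any element whose class in $J$ is killed by $\varpi^j$. Multiplying $a$ by an odd integer does not change this class, so we may clear odd denominators freely. If $2j>n$, then $\varpi^{\dag-i}a\varpi^{-i}\in S_j$, and $a$ is of the first kind. If $2j\le n$, write
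\[\varpi^{\dag j}a\varpi^j=c+c^\dag+a',\qquad c\in\fp^n,\quad a'\in(\fp^{2n})^+.\]
We have $c=\varpi^{\dag j}b\varpi^j$ with $b\in\fp^{n-2j}$, and $a'=\varpi^{\dag n}\mu\varpi^n$ with $\mu\in\CO^+$. Hence $a=a(\mu)+(b+b^\dag)$ is the sum of an element of each kind.
\end{proof}

\subsection{The Cassels--Tate pairing}\label{CTP}
Assume $\ell\ne2$. The pairing $\langle\ ,\ \rangle$ is antisymmetric on $\Sha(A)[2^\infty]$, and $\langle by,y'\rangle=\langle y,b^\dag y'\rangle$ for $b\in\CO$; see \cite{PS} and \cite[I.6.10]{Mil}. Write $\Sel_i=\Sel(A[\fp^i])$. For $s\in\Sel_i$, let $\overline s$ be its image in $\Sha(A)$ and $\iota s$ its image in $H$. The classes $\overline s$ exhaust $\Sha(A)[\fp^i]$, and $Z_i=\{\overline s:\iota s=0\}$.

\begin{lem}\label{formula}
Suppose $\varpi^jx=l+w$ as in $(*_j)$. There is $y\in\Sha(A)[\fp^j]$ such that, with a fixed sign,
\begin{align}
h_\alpha(x,\iota s)&=\pm\langle\overline s,y\rangle&&\text{for all }s\in\Sel_i,\label{f1}\\
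h_{a(\mu)}(l,w)&=\pm\langle\mu y,y\rangle&&\text{for all }\mu\in S_j.\label{f2}
\end{align}
\end{lem}
\begin{proof}
Lift $w$ to $\widetilde w\in\RH^1(F,A[\fp^n])$, with image $\xi\in\RH^1(F,A)$. Let $z\in\RH^1(\BA_F,A[\fp^i])$ be the image of $x$ under $\varpi^j:A[\fp^n]\to A[\fp^i]$. Then $z$ maps to $l+w$ in $H$. So every $\xi_v$ is killed by $\fp^i$, and $y=\varpi^i\xi$ lies in $\Sha(A)[\fp^j]$.

We apply the Weil pairing definition of the Cassels--Tate pairing to the sequence
\[0\to A[\fp^i]\to A[\fp^n]\xrightarrow{\ \varpi^i\ }A[\fp^j]\to0;\]
see \cite[Definition 3.2, Theorem 1.3(ii) and Example 1.4]{MS}, or \cite[I.6.9]{Mil}. When a Selmer class of the quotient has a global lift, this definition takes a simple form. One subtracts local Kummer lifts from the global lift, regards the differences as classes of the submodule, and sums their local Tate pairings with the second Selmer class. Here the global lift is $\widetilde w$, the Kummer lifts are the $-l_v$, and the differences come from the $z_v$. Therefore
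\[\langle\overline s,y\rangle=\pm\sum_v\inv_v(z_v\cup s_v),\]
where the cup product is that of the Weil pairing of $\lambda\varpi^i$. By \eqref{cup} at level $\fp^i$, we have $z_v\cup s_v=\partial_{\sB_{\varpi^i}}(z_v,s_v)$. Since $(\varpi^j\times1)^*\sB_{\varpi^i}\cong\sB_\alpha$, Lemma \ref{theta}(2) turns the sum into $h_\alpha(x,\iota s)$. This proves \eqref{f1}.

For $\mu\in S_j$ the element $\mu\varpi^i$ lies in $\fp^j$, so it maps $A[\fp^n]$ into $A[\fp^i]$. It sends $\widetilde w$ to a class $s\in\Sel_i$ with $\overline s=\mu y$. As $W$ is isotropic,
\[h_{a(\mu)}(l,w)=h_{a(\mu)}(\varpi^jx,w)=h_\alpha(x,\mu\varpi^iw)=h_\alpha(x,\iota s).\]
Now \eqref{f2} follows from \eqref{f1}.
\end{proof}

\begin{prop}\label{translate}
Condition $(*_j)$ holds if and only if $\langle\mu y,y\rangle=0$ for all $\mu\in S_j$ and all $y\in\Sha(A)[\fp^j]$ orthogonal to $Z_i$.
\end{prop}
\begin{proof}
The element $y$ of Lemma \ref{formula} is orthogonal to $Z_i$ by \eqref{f1}. So \eqref{f2} gives the ``if'' part.

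Assume $(*_j)$, and let $y'\in\Sha(A)[\fp^j]$ be orthogonal to $Z_i$. The character $s\mapsto\langle\overline s,y'\rangle$ of $\Sel_i$ factors through the finite subgroup $\iota(\Sel_i)$ of $H$. By nondegeneracy there is $x\in H$ with
\[h_\alpha(x,\iota s)=\pm\langle\overline s,y'\rangle\qquad\text{for all }s\in\Sel_i,\]
where the sign is that of \eqref{f1}.

We claim that $\varpi^jx\in U$. Let $s'\in\Sel_n$ and $a\in\fa$. After multiplying $a$ by an odd integer, we can write $a\varpi^j=b^\dag\alpha$ with $b\in\fp^j$. Since $b$ maps $\Sel_n$ to $\Sel_i$,
\[h_a(\varpi^jx,\iota s')=h_\alpha(x,b\,\iota s')=\pm\langle b\overline{s'},y'\rangle=\pm\langle\overline{s'},b^\dag y'\rangle=0.\]
Thus $\varpi^jx\in(\CL\cap W)^\perp=U$, as claimed.

Let $y$ be attached to $x$ by Lemma \ref{formula}. Then $y-y'$ is orthogonal to $\Sha(A)[\fp^i]$, and this group contains $\mu y$ and $\mu y'$. Hence
\[\langle\mu y',y'\rangle=\langle\mu y',y\rangle=-\langle\mu y,y'\rangle=-\langle\mu y,y\rangle,\]
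which is zero by \eqref{f2} and $(*_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}$(2)$]
Combine Propositions \ref{explicit} and \ref{translate}. The groups $Z_i$ increase with $i$, so the conditions for $j<\lfloor n/2\rfloor$ follow from the one for $j=\lfloor n/2\rfloor$. What remains is $(\mathbf{CT})$.
\end{proof}

\subsection{Examples}
\subsubsection{The second obstruction occurs}
\begin{proof}[Proof of Theorem \ref{sharp}]
We start from a curve of Poonen and Stoll \cite{PS},
\[X:\ y^2=-3(x^2+1)(x^2-6x+1)(x^2+6x+1).\]
Let $B$ be its Jacobian and $\kappa\in\Sha(B)$ the class of $\Pic^1_X$. By \cite[\S8]{PS}, the self-pairing of $\kappa$ for the principal polarization is $m/2$, where $m$ counts the places at which $X$ has no divisor of degree $1$.

Here $m=1$. Indeed, $x=2$ gives a point over $\BR$ and over $\BQ_2$, and $X$ has good reduction outside $2$ and $3$. In an extension of $\BQ_3$ of odd degree, the right side has odd valuation for every integral $x$. By the symmetry $x\mapsto1/x$, the curve has no point over such a field. So $\langle\kappa,\kappa\rangle=1/2$.

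With $u=x+1/x$, the curve $X$ is a double cover of each of the elliptic curves
\[E_\pm:\ Y^2=-3(u\pm2)u(u-6)(u+6).\]
All $2$-torsion points of $B'=E_+\times E_-$ are rational. Pull-back and push-forward are dual isogenies $\phi:B'\to B$ and $\widehat\phi:B\to B'$, with $\widehat\phi\phi=2$. We have $\widehat\phi\kappa=0$, because the torsors $\Pic^1_{E_\pm}$ are trivial.

Use $\phi$ to identify the rational $2$-adic Tate modules, and put $T'=T_2B'$ and $T=T_2B$. The Weil pairing of $B$ is twice that of $B'$. There is a symplectic basis $\epsilon_r,\epsilon_r'$ $(r=1,2)$ of $T'$ such that $T$ is spanned by the $\epsilon_r/2$ and the $\epsilon'_r$.

Let $\CO=\CO_K$, let $\fD$ be its different, and put $\fc=2\fp^{-1}$. Let $A$ be the quotient of $B'\otimes\CO$ by the finite $2$-group for which
\[T_2A=T'\otimes\CO+T\otimes\fc=\bigoplus_r\big(\BZ_2\epsilon_r\otimes\fp^{-1}\ \oplus\ \BZ_2\epsilon'_r\otimes\CO\big).\]
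Choose a totally positive $\delta\in\fp\fD^{-1}$ generating this ideal at all primes above $2$. The principal polarization of $B'$ and the form $\Tr(\delta bb')$ on $\CO$ define an $\CO$-linear symmetric isogeny of $B'\otimes\CO$. It is a polarization if $K$ is totally real. The lattice $T_2A$ is self-dual for it, so it descends to an isogeny $\lambda:A\to A^\vee$ of odd degree.

Let $1<n<e$. Every $\sigma$ in the Galois group satisfies $(\sigma-1)T'\subset2T'$ and $(\sigma-1)T\subset T'$. Hence $(\sigma-1)T_2A\subset\fc\,T_2A$, and $A[\fp^n]$ is a constant group killed by $2$. Each $e_c$ is alternating, so it has a refinement with values in $\{\pm1\}$. Such a refinement is defined over $\BQ$. Thus $(\mathbf E)$ holds. By Chebotarev's theorem $\Sha^1(\BQ,A[\fp^n])=0$, so all $Z_i$ vanish.

For $\beta\in\fc$, the map $x\mapsto x\otimes\beta$ defines a homomorphism $f_\beta:B\to A$. It pulls $\lambda$ back to $\Tr(\delta\beta^2/2)$ times the principal polarization of $B$. Squaring is bijective on $\CO/\fp$, so the elements $\delta\beta^2/2$ represent all classes of $\fc\fD^{-1}/2\fD^{-1}$. We can therefore choose $\beta$ such that this trace is odd. Then $y=f_\beta(\kappa)$ satisfies $\langle y,y\rangle=1/2$.

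For $b\in\fp$ we have $b\beta\in2\CO$, so $bf_\beta=f_{b\beta}$ factors through $\widehat\phi$. Hence $y\in\Sha(A)[\fp]$, and $(\mathbf{CT})$ fails for $j=\lfloor n/2\rfloor\ge1$ and $\mu=1$.
\end{proof}

\subsubsection{Abelian varieties with RM or CM}\label{exRM}
\begin{proof}[Proof of Corollary \ref{RMCM}]
Put $k=\CO/\fp$. By Theorem \ref{main}(3), we must decide when $(\mathbf E)$ holds. In both cases $P^-=P$, and each element of $P$ has the form $b^\dag\varpi b$. So only $e_\varpi$ matters.

(1) Here $A[\fp]\cong k^2$, and every $e_{\varpi b}$ is alternating. Hence $e_\varpi=(-1)^{\Tr\det}$ in a suitable basis, and the Galois group acts through $\mathrm{SL}_2(k)$. There are $|k|^2$ refinements over the separable closure. They are the functions $(-1)^{\Tr Q}$ with
\[Q=rX^2+XY+sY^2,\qquad r,s\in k.\]
They form a torsor under a $2$-group. So a subgroup $\Gamma\subset\mathrm{SL}_2(k)$ fixes one of them if and only if a Sylow $2$-subgroup of $\Gamma$ does.

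After conjugation, this Sylow subgroup consists of the maps $(X,Y)\mapsto(X+uY,Y)$, with $u$ in an additive subgroup $I\subset k$. Such a map changes $Q$ by $(ru^2+u)Y^2$. A fixed $Q$ thus exists if and only if $|I|\le2$, that is, if and only if $4\nmid|\Gamma|$.

(2) Here $A[\fp]\cong k$, and $e_\varpi(u,u')=(-1)^{\Tr(\beta uu')}$ for some $\beta\in k^\times$. The Galois group acts by scalars of square $1$, hence trivially. A refinement satisfies $\rho(u)^2=e_\varpi(u,u)$, so its values are fourth roots of unity and one of them is primitive. It is therefore defined over $F_v$ exactly when $\sqrt{-1}\in F_v$. This holds for all $v$ if and only if $\sqrt{-1}\in F$.
\end{proof}

By (2), there is no symplectic structure for an elliptic curve over $\BQ(\sqrt{-2})$ with complex multiplication by $\BZ[\sqrt{-2}]$ and $\fp=(\sqrt{-2})$. Here is an example with real multiplication.

\begin{prop}
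There is a principally polarized abelian surface $A/\BQ$ with real multiplication by $\CO=\BZ[\omega]$, where $\omega^2=\omega+1$, with the following properties at the level $\fp=2\CO$.
\begin{itemize}
\item[(1)] Over $\BQ$ there is no admissible quadratic map.
\item[(2)] Over $F=\BQ(\sqrt5)$ there is one, but $\Sha^1(F,A[2])\ne0$.
\item[(3)] $\Sha(A/\BQ)[2^\infty]\cong\CO/2\CO$.
\end{itemize}
\end{prop}
\begin{proof}
Let $E$ be the curve $y^2=x(x-1)(x-3)$, and put $k=\CO/2\CO=\BF_4$. Let $\omega$ act on $A'=E^2$ by $\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$. Then $A'=E\otimes\CO$, and the product polarization is $\CO$-linear. Choose a basis $\epsilon_1,\epsilon_2$ of $T_2E$ lifting the points $(0,0)$ and $(1,0)$, and put $u=\epsilon_1+\omega\epsilon_2$. The line $k\overline u\subset A'[2]$ is rational and maximal isotropic. So $A=A'/k\overline u$ has an $\CO$-linear principal polarization.

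A Galois element acts on $T_2E$ as $1+2X$ for some $X\in\End(T_2E)$. In the basis $u/2,\epsilon_2$ of $T_2A$, it acts on $A[2]$ by the unipotent matrix with off-diagonal entry $\det(u,Xu)\bmod2$. This entry is a quadratic form in $u$. By the same computation, its values at $\epsilon_1$, $\epsilon_2$ and $\epsilon_1+\epsilon_2$ give the action on the $2$-torsion of the three curves $2$-isogenous to $E$. Their $2$-division fields are $\BQ(\sqrt3)$, $\BQ(\sqrt{-2})$ and $\BQ(\sqrt6)$. Write $[d]$ for the $\BF_2$-valued character of $\BQ(\sqrt d)$. The entry is then
\[[3]+\omega[-1]+\omega^2[-2]=[-3]+\omega^2[2].\]
Thus $\BQ(A[2])=\BQ(\sqrt{-3},\sqrt2)$. This field has local degree $4$ at $2$, and (1) follows from Corollary \ref{RMCM}.

Over $F=\BQ(\sqrt5)$ the extension still has degree $4$. But $-3$ is a square at the place above $2$, and $2$ is a square at the place above $3$. So all local degrees are at most $2$. By the proof of Corollary \ref{RMCM}, the torsor of refinements is nontrivial over $F$ and trivial over every $F_v$. This proves (2).

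For (3), let $G=\langle-1,2,3\rangle\subset\BQ^\times/\BQ^{\times2}$. This group maps isomorphically onto $\BQ_2^\times/\BQ_2^{\times2}$. Under the descent map $(x,y)\mapsto(x,x-1)$, the image of $E[2]$ is generated by $(3,-1)$ and $(1,-2)$. Over $\BQ_2$, a point with $x=1/4$ adds $(1,-3)$. Over $\BQ_3$, a point with $x=-1$ adds $(-1,1)$. The local images have orders $8$ and $4$, so they are generated by these elements. As $(1,-3)$ is not in the image at $3$, the group $\Sel_2(E)\subset G^2$ is the image of $E[2]$. Hence $\Sha(A')[2]=0$, and $E[2]$ generates $E(\BQ)/2E(\BQ)$.

Let $\psi:A\to A'$ be the isogeny with kernel $A'[2]/k\overline u\cong k$. Its descent map on $A'=E\otimes\CO$ is the $k$-linear extension of $(x,y)\mapsto[x]+\omega[x-1]$. By the values just listed, this map is surjective over $\BR$, $\BQ_2$ and $\BQ_3$. So $\Sel_\psi(A)=G\otimes k$ has dimension $3$. The image of $A'(\BQ)$ is spanned by $[3]+\omega[-1]$ and $[-2]$, and has dimension $2$. Therefore $\Sha(A)[2^\infty]=\Sha(A)[\psi]\cong k$.
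\end{proof}

\begin{remark}
The field $\BQ(\sqrt5)$ has odd discriminant. So each of (1) and (2) contradicts \cite[Corollary 1.4(1)]{Shu}, and the curve with multiplication by $\BZ[\sqrt{-2}]$ contradicts part (2) of that corollary. The $\CO$-module in (3) is simple, so it is not a sum of two isomorphic modules as asserted in \cite[Theorem 1.7(2)]{Shu}. The failures in (1), in (3) and for the CM curve come from \cite[Proposition 3.11(1),(2)]{Shu}: the Galois-invariant refinements asserted there need not exist.
\end{remark}

\end{document}
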